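# Closed-form thresholds and side selection of soliton explosion modes in the complex cubic–quintic Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the explosion modes of a dissipative soliton in the complex cubic–quintic Ginzburg–Landau equation with third-order dispersion, self-steepening and intrapulse Raman scattering. For weak spectral filtering, we prove that these modes are bound states of two complex Morse oscillators, one on each flank of the pulse. This gives the number of modes, the left and right thresholds, and the law that selects the side, all in closed form with a controlled error.

---

A dissipative soliton can break up abruptly and then return to its former shape. Such explosions were found in the complex cubic–quintic Ginzburg–Landau equation (CQGLE) [1] and later observed in solid-state and fiber lasers [2,3]. Numerical stability analysis traced their onset to two nearly degenerate pairs of complex eigenvalues, whose eigenfunctions sit on the flanks of the pulse [4].

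Higher-order effects (HOEs) can suppress the explosions [5,6] or make them periodic and one-sided [7]. Evans-function computations showed that HOEs separate the two eigenvalue pairs [8]. Gurevich, Schelte and Javaloyes [9] followed both Andronov–Hopf points by path continuation and found that the balance between the HOEs decides which side becomes unstable first. These results are numerical and concern particular coefficients. We know of no formula for either threshold or for the selected side.

In this paper we derive such formulas for weak spectral filtering and prove an error bound for them. The pulse is strongly chirped in this limit, and its leading-order profile is a time-domain form of the adiabatic approximation of Podivilov and Kalashnikov [10,11]. Our contribution is the spectrum of the explosion modes and its dependence on the HOEs. Neither the existence of the pulse nor any spectral property is assumed.

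For anomalous dispersion, the model of Ref. [9] is

$$
\partial_zA=\delta A+d\,\partial_t^2A+(\epsilon+i)|A|^2A+(\mu+i\nu)|A|^4A+\beta_3\partial_t^3A-s\,\partial_t(|A|^2A)-i\tau_RA\,\partial_t|A|^2, \tag{1}
$$

with $d=\beta+i/2$. Here $\delta$ is the linear gain, $\beta$ the spectral filtering and $\epsilon$ the nonlinear gain, while $\mu$ and $\nu$ describe saturation. The coefficients $\beta_3$, $s$ and $\tau_R$ measure third-order dispersion (TOD), self-steepening (SST) and intrapulse Raman scattering (IRS).

We fix $\epsilon>0$, $n>0$ and $0<m<2(1+\sqrt2)n$, and let $\beta\to0$ with

$$
\nu=-n,\qquad \mu=-m\beta,\qquad \delta=O(1),\qquad \beta_3,\tau_R=O(\beta^{3/2}),\qquad s=O(\beta^{1/2}). \tag{2}
$$

The parameters of Ref. [9] correspond to $\beta=0.125$, $\epsilon=1.0188$, $n=0.6$ and $m=0.8$. We define

$$
R_s=\frac{\epsilon}{2n+m},\qquad K=2\sqrt n\,R_s,\qquad \Theta=K\sqrt{3n/2},
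$$

$$
\hat\kappa=-\frac{(30n-m)R_s^2}{2}\,\frac{\beta_3}{\beta}+\frac{(22n-m)R_s}{8n}\,s,\qquad
\kappa_\pm=K\pm\hat\kappa,\qquad
\epsilon_\pm=\epsilon\pm K\Big(s-\frac{\tau_R}{2\beta}\Big). \tag{3}
$$

The upper sign always refers to the right flank.

We look for pulses $A(t-vz)e^{-i\omega z}$ and for perturbations that grow as $e^{\lambda z}$ in their frame. Eigenvalues are measured from

$$
\lambda_*=i\omega+\delta+vq_0+dq_0^2+\beta_3q_0^3,\qquad q_0=-v/2d,
$$

for which $\operatorname{Re}\lambda_*=\delta-\beta v^2+O(\beta)$.

**Theorem.** *Under (2) and for small $\beta$, the following holds.*

*(i) Equation (1) has a pulse with tail decay rates $\kappa_\pm+O(\beta)$, frequency $\omega=K^2/2\beta^2+O(1/\beta)$ and velocity*

$$
v=\frac{\epsilon R_s}{4}\,\frac{\beta_3}{\beta^2}+\frac{(22n-m)R_s}{16n}\,\frac{s}{\beta}+O(\beta^{1/2}). \tag{4}
$$

*(ii) For each sign and each $j=0,1,\dots$ with $\gamma_{\pm,j}>0$, set*

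$$
\Lambda_{\pm,j}=\frac{i}{3n}\big(\gamma_{\pm,j}-i\epsilon_\pm\big)^2,\qquad
\gamma_{\pm,j}=1-sv-(2j+1)\kappa_\pm\sqrt{3n/2}. \tag{5}
$$

*Let $\mathcal C\subset\mathbb C$ be compact and disjoint from the ray $-i[0,\infty)$. There is a constant $C$ such that the $L^2$ spectrum of the pulse in $\lambda_*+\mathcal C$ lies in the discs of radius $C\beta$ about the points $\lambda_*+\Lambda_{\pm,j}$. Each connected component of the union of these discs that meets $\lambda_*+\mathcal C$ contains as many eigenvalues as centers, counted with multiplicity.*

*(iii) If $\Lambda_{\pm,0}\in\mathcal C$ and $|\Lambda_{+,0}-\Lambda_{-,0}|\gg\beta$, each of the two eigenfunctions is concentrated on its own flank. Its relative amplitude on the other flank is $O(\beta/|\Lambda_{+,0}-\Lambda_{-,0}|)$.*

The excluded ray is the limiting position of the essential spectrum. The complex conjugates of these eigenvalues are also eigenvalues. The proof is given in the appendices.

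The mechanism is as follows. The pulse has a peak intensity of order $1/\beta$, and its core expels a slowly varying perturbation through the defocusing quintic term. On a flank the intensity is of order one and decays exponentially, $I_\pm\propto e^{\mp2\kappa_\pm t}$. There the cubic term both attracts and amplifies the perturbation. Its envelope obeys

$$
\tfrac i2\Phi''+\Big\{2\big[\epsilon_\pm+i(1-sv)\big]I_\pm-3in\,I_\pm^2\Big\}\Phi=\Lambda\Phi . \tag{6}
$$

This is the Morse oscillator [12] with a complex coefficient, and (5) lists its bound states.

Without HOEs the two oscillators are mirror images, which explains the double Andronov–Hopf point. Each flank carries one mode for every $j$ with $(2j+1)\Theta<1$. For $\Theta<1$, the first pair becomes unstable at

$$
\delta_c=-\frac{2\epsilon}{3|\nu|}\left(1-\frac{\sqrt6\,|\nu|\,\epsilon}{2|\nu|+|\mu|/\beta}\right)+O(\beta). \tag{7}
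$$

With HOEs, suppose that $\gamma=1-sv-\Theta$ is positive and bounded away from zero. The leading mode of each flank then has the growth rate $\delta-\delta_\pm+O(\beta)$, where

$$
\delta_\pm=\beta v^2-\frac{2}{3n}\,\epsilon_\pm\gamma_{\pm,0}. \tag{8}
$$

The mode is damped below $\delta_\pm$ and amplified above it, outside a window of width $O(\beta)$.

The term $\beta v^2$ is common to both sides. A mode that travels with the pulse must be detuned from the center of the filter, and so it suffers extra loss. A sufficiently fast drift therefore removes this instability for all $\delta<0$, in line with the suppression reported in Refs. [5,6].

The difference of the two thresholds gives the selection law

$$
\boxed{\;\delta_--\delta_+=\frac{4}{3n}\,\Sigma,\qquad
\Sigma=K\gamma\Big(s-\frac{\tau_R}{2\beta}\Big)-\epsilon\sqrt{3n/2}\;\hat\kappa\;} \tag{9}
$$

The right mode sets in first if $\Sigma\gg\beta$, and the left mode if $-\Sigma\gg\beta$. Since $\Sigma$ is generically of order $\beta^{1/2}$, the splitting dominates the error. The three HOEs act in different ways:

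- **TOD** with $\beta_3>0$ lengthens the right tail and always favors the right side.
- **IRS** with $\tau_R>0$ adds gain on the left flank and loss on the right, so it always favors the left side.
- **SST** with $s>0$ adds gain on the right flank but also shortens it. Weak SST favors the right side if $\Theta<32n^2/[32n^2+(2n+m)(22n-m)]$ and the left side if the inequality is reversed. Changing the nonlinear gain can thus reverse its effect.

We now evaluate these formulas at the parameters of Ref. [9], where $\beta$ is only moderately small. We get $\Theta\approx0.75$, hence one mode per flank, as found there. Equation (7) gives $\delta_c\approx-0.28$. The formal next-order term in the last appendix moves this to $-0.49$, compared with the published value $-0.5537$.

Neglecting the small product $sv$, Eq. (9) becomes

$$
\Sigma\approx17.3\,\beta_3-1.07\,s-0.79\,\tau_R .
$$

Positive TOD alone selects the right side, as in Ref. [9]. For $s=0.009$ and $\tau_R=0.032$, the sides exchange at $\beta_3\approx0.002$. Reference [9] reports left explosions at $\beta_3=0.001$ and right explosions at $\beta_3=0.01$. Its text describes SST and IRS as giving a selection order similar to that of TOD. At these parameters we find that this requires negative $s$ or $\tau_R$, which is consistent with the shift of the crossing point reported there.

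In conclusion, the explosion modes of a strongly chirped soliton are Morse bound states on its flanks. This yields both thresholds and the selected side for an open family of coefficients and all three HOEs. The theorem is asymptotic in $\beta$ and describes only the spectrum near $\lambda_*$ and $\bar\lambda_*$. It proves that the pulse is spectrally unstable above the lower threshold, but does not exclude other instabilities below it. The nonlinear stage of an explosion and the large-TOD instabilities of Ref. [9] are not treated.

## Appendix: The approximate pulse

We write $h=\beta$, $b=\beta_3/h$, $r=\tau_R/h$, $V=hv$, $\Omega=h^2\omega$ and $D=h\partial_t$. A prime denotes $\partial_t$. By (2), $b$, $s$ and $r$ are $O(h^{1/2})$.

Expansions are carried to an arbitrarily high order $N$. A quantity is *polynomially bounded* if it is $O(h^{-L})$ with $L$ independent of $N$. Such factors are absorbed into remainders $O(h^N)$ by increasing $N$.

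Put $A=(R/h)^{1/2}e^{i\phi}$, $U=h\phi'$, $\sigma=R'/2R$ and $W=DA/A=iU+h\sigma$. The stationary equation, multiplied by $h^2/A$, is $\mathcal N=0$, where

$$
\begin{aligned}
\mathcal N={}&i\Omega+h^2\delta+VW+d(W^2+DW)+b(W^3+3W\,DW+D^2W)\\
&+h(\epsilon+i)R-(mh+in)R^2-s(RW+DR)-irh\,DR .
\end{aligned}
$$

For slowly varying $R$ and $U$,

$$
\operatorname{Im}\mathcal N=\Omega-H+O(h),\qquad
\operatorname{Re}\mathcal N=-\tfrac h2\,(J'/R-2G)+O(h^2), \tag{10}
$$

with

$$
H=\tfrac12U^2+nR^2-VU+bU^3+sRU,\quad
J=R(U-V+3bU^2)+\tfrac32sR^2,\quad
G=\epsilon R-mR^2-U^2 .
$$

We use the parametrization

$$
R=\sqrt2R_s\,\rho(\theta)\cos\theta,\qquad U=K\rho(\theta)\sin\theta,\qquad \theta'=g(\theta)\cos\theta,\qquad \theta(0)=0 .
$$

We call a function *smooth* if it and its $\theta$-derivatives are bounded on $[-\pi/2,\pi/2]$, uniformly in $h$. The functions $\sigma$ and $J'/R$ are smooth, and the $t$-derivative of a smooth function is $O(R)$.

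Write $b$, $s$ and $r$ as $h^{1/2}$ times bounded constants, and expand $\rho,g,\Omega,V$ in powers of $h^{1/2}$. At order zero, $\rho=1$, $\Omega=K^2/2$ and $V=0$. With $x=\sqrt2\cos\theta$,

$$
J'/R=Kg\,(x^2-1),\qquad G=R_s^2(x-1)\big[(2n-m)x+4n\big].
$$

The common zeros $\theta=\pm\pi/4$ cancel, leaving

$$
g_0=\frac{K\,[(2n-m)x+4n]}{2n(x+1)} .
$$

This is positive for $0\le x\le\sqrt2$ by the condition on $m$.

At order $h^{j/2}$, the first equation in (10) gives $\rho_j=(\Omega_j+V_jK\sin\theta)/K^2$ plus known terms. The second gives

$$
Kg_j\cos2\theta+\ell(\theta;\Omega_j,V_j)=\text{known smooth terms}.
$$

Here $\ell$ is the variation of $J'/R-2G$ at fixed $g$. It is linear in $(\Omega_j,V_j)$, and

$$
\ell(\pm\pi/4;\Omega_j,V_j)=\frac{2\epsilon R_s}{K^2}\,\Omega_j\pm2\sqrt2\,KV_j . \tag{11}
$$

These two forms are independent, so exactly one pair $(\Omega_j,V_j)$ makes $g_j$ smooth. Truncating the series gives an approximate pulse with smooth residual $O(h^N)$.

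At first order the two conditions are $\Omega_1=0$ and

$$
(6n-m)\big(V-\tfrac32sR_s\big)+(2n+m)\big(V-2nbR_s^2-sR_s\big)=0 .
$$

Reflection in $t$ shows that $V$ is odd and $\Omega$ is even in $h^{1/2}$. The error in $V$ is therefore $O(h^{3/2})$, which gives (4).

At $R=0$, Eq. (10) gives $U=\pm K+V-bK^2+O(h)$. The decay rates are then

$$
|\sigma|=\frac{U^2}{|U-V+3bU^2|}+O(h)=K\pm(2V-4bK^2)+O(h)=\kappa_\pm+O(h).
$$

## Appendix: Removal of the third derivative

Both linear problems below have the form $P=bD^3+P_2D^2+P_1D+P_0$. The coefficients are smooth $2\times2$ matrices acting on a perturbation and its conjugate, and

$$
P_2=\operatorname{diag}(d+3ibU,\ \bar d-3ibU)+O(bh).
$$

Up to $h$ times a smooth matrix, $P_1$ is real and $P_0$, $P_2$ are imaginary. We call this the *reality structure*.

**Lemma.** *There are smooth matrices $E,c_1,c_0$ such that*

$$
P=(bD+E)(D^2+c_1D+c_0)+O(h^N), \tag{12}
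$$

*with a first-order remainder. Modulo $O(h)$, the matrices $E$ and $c_1$ are imaginary and $c_0$ is real. The inverse of $bD+E$ is $O(1/h)$ on $L^2$ and on $L^\infty$.*

*Proof.* Comparing coefficients gives

$$
E=P_2-bc_1,\qquad Ec_1=P_1-b(c_0+Dc_1),\qquad Ec_0=P_0-b\,Dc_0 . \tag{13}
$$

Iteration from $c_0=c_1=0$ gains a factor $b$ at each step and preserves the reality structure. The solution is unique modulo $O(h^N)$.

We have $E=\operatorname{diag}(i/2,-i/2)+h+ibE_1+O(bh)$ with $E_1$ real and smooth. A real transformation $1+O(b)$ turns $bD+E$ into $bD+i\vartheta(t)+h+O(bh)$, with $\vartheta$ real and diagonal. Without the last term, the inverse has norm at most $1/h$, by an integrating factor. A Neumann series restores that term. ∎

If $k$ is smooth, then $(bD+E)^{-1}k$ is smooth modulo $O(h^N)$. It is obtained by iterating $f=E^{-1}(k-b\,Df)$.

## Appendix: The exact pulse

Multiply the approximate pulse by $e^a$, with $a=\alpha+i\psi$, and use the norm $|a(0)|+\sup|a'|+\sup|a''|$. The linearization of $\mathcal N$ is

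$$
\begin{aligned}
Pa={}&bD^3a+(d+3bW)D^2a+\big[V+2dW+3b(W^2+DW)-sR\big]Da-2(s+irh)R\,D\alpha\\
&+2R\big[h(\epsilon+i)-2(mh+in)R-s(W+2h\sigma)-2irh^2\sigma\big]\alpha .
\end{aligned}
$$

The lemma applies. The zeroth-order coefficient contains the factor $R$ and acts only on $\alpha$, and (13) preserves both properties. Linear growth of $a$ in $t$ is therefore harmless.

We construct a polynomially bounded right inverse, on $L^\infty$, of the map

$$
(a,\tilde\Omega,\tilde V)\mapsto(D^2+c_1D+c_0)a+(bD+E)^{-1}(i\tilde\Omega+W\tilde V), \tag{14}
$$

where $\tilde\Omega$ and $\tilde V$ are variations of $\Omega$ and $V$.

**Reduction to a scalar equation.** For $y=(\alpha,D\alpha,D\psi)$, the equation $(D^2+c_1D+c_0)a=f_1+if_2$ reads $Dy=My+(0,f_1,f_2)$, with

$$
My=(y_2,\ 8nR^2y_1+2Uy_3,\ -2Uy_2)+O(h^{1/2})y .
$$

By the reality structure, $M$ maps the $y_2$ axis into the $(y_1,y_3)$ plane, and that plane into the axis, up to $O(h)$.

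The translation mode $e_0=(\sigma,h\sigma',U')$ solves the homogeneous system up to $O(h^NR)$. We change the last two rows of $M$ by this amount so that $e_0$ is an exact solution, and count the change among the remainders.

The quantity $\sigma^2+U'^2$ is bounded away from zero. We may therefore write

$$
y=\eta_0e_0+\eta_1(0,1,0)+\eta_2(-U',0,\sigma).
$$

The pair $\eta=(\eta_1,\eta_2)$ satisfies a closed system $D\eta=B\eta+\tilde f$, and $\eta_0$ follows by integration. Here $B$ is smooth, $B_{11}$ and $B_{22}$ are $O(h)$, and

$$
B_{12}=2U\sigma-8nR^2U'+O(h^{1/2})<0,\qquad B_{12}B_{21}=4K^2\cos2\theta+O(h^{1/2}),
$$

$$
\tilde f_1=f_1+O(h)f_2,\qquad \tilde f_2=\frac{\sigma f_2}{\sigma^2+U'^2}.
$$

At $t=\pm\infty$, $\operatorname{tr}B=-2\operatorname{Re}c_1=\pm4hK+O(h^{3/2})$. Hence the weight

$$
w=|B_{12}|^{1/2}\exp\int_0^t\frac{\operatorname{tr}B}{2h}\,dt
$$

grows exponentially in both directions. Eliminating $\eta_2$ and setting $\eta_1=wY$ gives

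$$
h^2Y''=qY+F,\qquad
F=w^{-1}\big[B_{12}D(\tilde f_1/B_{12})-B_{22}\tilde f_1+B_{12}\tilde f_2\big], \tag{15}
$$

where $q=4K^2\cos2\theta+O(h^{1/2})$ is real and smooth. If $f$ is merely bounded, we first subtract from $\eta_1$ the bounded solution of $(D+1)\eta_1=\tilde f_1$. The new $\tilde f_1$ then has a bounded $D$-derivative.

**Solution up to two jumps.** The function $q$ has two simple zeros $t_-<t_+$, near $\theta=\pm\pi/4$. It is positive between them and tends exponentially to negative constants outside.

We use the uniform Airy approximation [13, Ch. 11, Theorem 3.1]. On $t\ge0$, define $\zeta$ by $\frac23|\zeta|^{3/2}=\big|\int_{t_+}^t|q|^{1/2}dt\big|$, with the sign of $q$. The homogeneous equation has solutions $(\zeta/q)^{1/4}\mathrm{Ai}(h^{-2/3}\zeta)$ and $(\zeta/q)^{1/4}\mathrm{Bi}(h^{-2/3}\zeta)$, with errors $O(h)$ relative to the Airy envelopes. Corresponding bounds hold for the derivatives. The error-control integral converges because $q$ approaches its limit exponentially. The half-line $t\le0$ is treated in the same way.

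The Cauchy kernel of (15) is thus polynomially bounded on each outer interval. We solve there by integrating from infinity. On $[t_-,t_+]$, where $q\ge0$, we solve the Dirichlet problem with the resulting boundary values. Then $wY$ and $wY'$ are polynomially bounded, and the only defects are the jumps $j_\pm$ of $Y'$ at $t_\pm$.

Let $\Psi_+$ solve the homogeneous equation on $(t_-,\infty)$ with $\Psi_+(t_-)=0$ and $\Psi_+(t_+)=1$. Green's identity gives

$$
h^2j_+=-\int_{t_-}^\infty\Psi_+F\,dt
$$

up to an exponentially small term. By the maximum principle, $\Psi_+$ is exponentially small on $[t_-,0]$. On $t\ge0$ it is therefore the normalized Ai solution, up to exponentially small terms.

Suppose that $wF$ is smooth. Since $\int_{\mathbb R}\mathrm{Ai}=1$, one integration by parts gives

$$
j_\pm=-\frac{h^{-4/3}}{\mathrm{Ai}(0)\,|q'(t_\pm)|^{1/3}}\,\big[F(t_\pm)+o(1)\big], \tag{16}
$$

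where the formula for $j_-$ follows in the same way.

**Removal of the jumps.** Vary $\Omega$ and $V$ by $(\tilde\Omega,\tilde V)$, and vary $\rho$ by $(\tilde\Omega+\tilde VU)/K^2$ at fixed $g$. This defines a polynomially bounded $a$.

By (10), the resulting variation of $\mathcal N$ is smooth, with imaginary part $O(h^{1/2})$ and real part $-h\ell/2+O(h^{3/2})$. Its image under (14) therefore has $f_1=O(h^{1/2})$ and $f_2=h\ell+O(h^{3/2})$. In (15) this produces

$$
F=\frac hw\left[\frac{B_{12}\,\sigma}{\sigma^2+U'^2}\,\ell(\theta;\tilde\Omega,\tilde V)+O(h^{1/2})\right].
$$

Since $\sigma(t_\pm)\neq0$, Eqs. (11) and (16) show that the map $(\tilde\Omega,\tilde V)\mapsto(j_+,j_-)$ is $h^{-1/3}$ times a uniformly invertible matrix.

Given any bounded forcing, we subtract the combination of these two variations that cancels both jumps. Then $\eta$ is polynomially bounded and $\eta_0$ grows at most linearly. Because $\sigma'$ and $U'$ decay exponentially, $a$ is polynomially bounded in our norm. This is the required right inverse.

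**Contraction.** Apply $(bD+E)^{-1}$ to $\mathcal N=0$. The residual and the linear remainders are $O(h^N)$. The nonlinear terms involve only $a$, $a'$ and $a''$, and $a$ itself enters only through $Re^{2\alpha}$. They satisfy a quadratic Lipschitz estimate with a polynomial constant.

The contraction principle gives an exact solution with $(a,\tilde\Omega,\tilde V)=O(h^N)$. The equation then bounds $ba'''$ in the same way. This proves (i).

## Appendix: The explosion modes

Let $I=|A|^2$. The perturbation $u$ and its conjugate partner $\tilde u$ satisfy

$$
\begin{aligned}
\lambda u={}&\big[i\omega+\delta+v\partial_t+d\partial_t^2+\beta_3\partial_t^3+2(\epsilon+i)I+3(\mu+i\nu)I^2\big]u-2s(Iu)'-i\tau_R\big[I'u+A(\bar Au)'\big]\\
&+\big[\epsilon+i+2(\mu+i\nu)I\big]A^2\tilde u-s(A^2\tilde u)'-i\tau_RA(A\tilde u)' .
\end{aligned} \tag{17}
$$

The second equation has conjugated coefficients, with $u$ and $\tilde u$ interchanged.

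Set $\lambda=\lambda_*+\Lambda$, with $\Lambda$ in a compact neighborhood of $\mathcal C$ that avoids the ray. Put $u=e^{i\phi}u_1$ and $\tilde u=e^{-i\phi}u_2$, and multiply by $h^2$. Replacing the exact pulse by the approximate one changes the coefficients by $O(h^N)$.

The lemma applies, analytically in $\Lambda$. It leaves a smooth first-order system with matrix $\mathcal M$ for $(u_1,Du_1,u_2,Du_2)$.

**Separation of the modes.** Let $Z=nR^2$. At $h=0$, the eigenvalues $i\xi$ of $\mathcal M$ satisfy

$$
X\Big[\tfrac12(\xi-U)^2+Z-U^2\Big]=4Z^2,\qquad X=\tfrac12(\xi+U)^2+3Z .
$$

For $Z>0$, the real roots are the zeros of $\frac12(\xi-U)^2+Z-U^2-4Z^2/X$. The second derivative of this function is

$$
1+\frac{12Z^2(4Z-X)}{X^3}\ge\frac89 .
$$

The function is negative at $\xi=U$, because $(Z-U^2)(2U^2+3Z)-4Z^2=-2U^4-ZU^2-Z^2$.

There are thus exactly two real roots, both simple, and one nonreal conjugate pair. At $Z=0$ the real roots become $U\pm\sqrt2K$ and the pair merges at $-U$. The two real roots and the pair remain separated from each other for all $\theta$.

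A smooth change of variables, analytic in $\Lambda$, therefore splits the system into two scalar equations and one $2\times2$ block, up to $O(h^N)$. This is the usual block diagonalization [14]: one starts from the spectral subspaces and removes each further order by a Sylvester equation.

By the reality structure, the coefficients of the two scalar equations have real parts $O(h)$. At $R=0$ these equations describe $\tilde u$ alone. Its dispersion relation gives real parts $\pm\sqrt2Kh+O(h^{3/2})$, positive at both ends for the larger root and negative at both ends for the smaller. Each scalar equation therefore has an exponential dichotomy on $\mathbb R$ and a polynomially bounded inverse.

For $Z>0$ the eigenvectors of the pair have $u_1\ne0$ and distinct $\xi$. For $Z=0$ the pair spans the $(u_1,Du_1)$ plane. The remaining block is thus a graph $(u_2,Du_2)=\mathcal K(u_1,Du_1)$ for all $\theta$, and it takes the form

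$$
(D^2+\pi_1D+\pi_0)u_1=0,\qquad \operatorname{Re}\pi_1=O(h).
$$

The substitution $u_1=\Phi\exp(-\int\pi_1\,dt/2h)$ gives

$$
\Phi''=Q\Phi,\qquad Q=h^{-2}\big(\tfrac14\pi_1^2+\tfrac12D\pi_1-\pi_0\big). \tag{18}
$$

At $h=0$, $h^2Q=(\operatorname{Im}\xi)^2$ for the nonreal roots. This is positive wherever $R>0$.

**The potential on the flanks.** Let $\mathcal I$ be the class of functions $R^2f_1+h^{1/2}Rf_2$ with smooth $f_1,f_2$. It is closed under $\partial_t$ and under multiplication by smooth functions.

The off-diagonal coefficients of the scaled system belong to $\mathcal I$. By (13), so do the blocks $\mathcal M_{12}$ and $\mathcal M_{21}$. The graph satisfies

$$
D\mathcal K=\mathcal M_{21}+\mathcal M_{22}\mathcal K-\mathcal K\mathcal M_{11}-\mathcal K\mathcal M_{12}\mathcal K+O(h^N).
$$

For small $R$, the map $\mathcal K\mapsto\mathcal M_{22}\mathcal K-\mathcal K\mathcal M_{11}$ is invertible, so iteration gives $\mathcal K\in\mathcal I$ modulo $O(h^N)$. Away from $R=0$ this statement is trivial.

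The coupling to $\tilde u$ thus changes $\pi_0$ and $\pi_1$ only by products of two elements of $\mathcal I$, up to $O(h^N)$. Since $hI=R$ is bounded, it changes $Q$ by $O(h)(1+I^3)$.

It remains to treat the first line of (17). The function $Q$ is unchanged when the unknown is multiplied by a gauge factor, so we may conjugate by $e^{q_0t}$. The operator becomes

$$
\beta_3\partial_t^3+(d+3\beta_3q_0)\partial_t^2+(3\beta_3q_0^2-2sI-i\tau_RI)\partial_t+\mathcal V-\Lambda,
$$

$$
\mathcal V=2(\epsilon+i)I-3(in+mh)I^2-2s(I'+q_0I)-i\tau_R(3\sigma+q_0)I-rUI .
$$

We have $q_0=iv+O(h^{1/2})$, $\beta_3=O(h^{3/2})$ and $I=O(1/h)$. The iteration (13) then gives the right factor $\partial_t^2+\hat c_1\partial_t+\hat c_0$, where $\hat c_1=O(h^{1/2})(1+I)$ and

$$
\hat c_1=-6i\beta_3q_0^2+4isI+O(h)(1+I^2),\qquad \hat c_0=-2i(\mathcal V-\Lambda)+O(h)(1+I^2).
$$

These error bounds survive differentiation. Hence

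$$
Q=\tfrac14\hat c_1^2+\tfrac12\hat c_1'-\hat c_0+O(h)(1+I^3)=2i(\mathcal V+sI'-\Lambda)+O(h)(1+I^3).
$$

On $\pm t\ge-1$ we have $U=\pm K+O(h^{1/2}+R)$ and $\sigma=\mp K+O(h^{1/2}+R)$. Also $I=I_\pm[1+O(hI_\pm)]$, where $I_\pm$ is the pure exponential asymptotic to $I$ and is comparable to $I$. It follows that

$$
Q=Q_\pm+O(h)(1+I_\pm^3),\qquad Q_\pm=6nI_\pm^2-4(1-sv-i\epsilon_\pm)I_\pm-2i\Lambda . \tag{19}
$$

The equation $\Phi''=Q_\pm\Phi$ is (6). We take $\kappa_\pm$ here to be the decay rates of the approximate pulse. Replacing them by (3) moves the values (5) only by $O(h)$.

Two consequences will be used. First, $\operatorname{Re}Q\ge cI^2-C$ on the whole line, with $c>0$. This follows from (19) for small $R$, and from the positivity of $h^2Q$ elsewhere. Second, $\operatorname{Re}\pi_1/h$ is smooth, with limits $\operatorname{Re}(\hat c_1-2q_0)=O(h^{1/2})$. The substitution in (18) therefore introduces only an exponential weight with rate $O(h^{1/2})$.

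**The Morse problem.** Put

$$
\varrho=\frac{\sqrt{6n}\,I_\pm}{\kappa_\pm},\qquad
k=\frac{1-sv-i\epsilon_\pm}{\kappa_\pm\sqrt{6n}},\qquad
p^2=-\frac{i\Lambda}{2\kappa_\pm^2},\quad \operatorname{Re}p>0 .
$$

Equation (6) becomes $(\varrho\partial_\varrho)^2\Phi=(\varrho^2/4-k\varrho+p^2)\Phi$. In terms of Whittaker functions, the solution that decays in the tail is $\varrho^{-1/2}M_{k,p}(\varrho)$. The solution that decays into the core is $\Phi_\pm=\varrho^{-1/2}W_{k,p}(\varrho)$.

Their Wronskian $\mathcal W_\pm(\Lambda)$ is a nonzero multiple of $\Gamma(1+2p)/\Gamma(\frac12+p-k)$. Its zeros are simple and lie at $p=k-j-\frac12$. These are exactly the values (5).

**Matching.** Choose $T_-<0<T_+$ with $I_\pm(T_\pm)$ equal to a large constant, so that $\operatorname{Re}Q\ge1$ on $[T_-,T_+]$.

On each outer interval, $Q-Q_\pm=O(h)$ and $\operatorname{Re}p$ is bounded below. The Cauchy data of the decaying solution at $T_\pm$ therefore differ from the Morse data by $O(h)$.

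On the inner interval, cut off $\Phi_\pm$ near $t=0$. These functions decay like $e^{-\varrho/2}$ times a power, so by (19) their residuals are $O(h)$ in $L^2$. We correct them by solving the coercive Dirichlet problem. This gives two independent exact solutions. Each has the Cauchy data of $\Phi_\pm$ up to $O(h)$ at its own endpoint, and data $O(h)$ at the other.

The matching conditions form the analytic matrix

$$
\begin{pmatrix}\mathcal W_+(\Lambda)&0\\0&\mathcal W_-(\Lambda)\end{pmatrix}+O(h). \tag{20}
$$

For large $C$, its inverse is $O(1/h)$ outside the discs of radius $Ch$ about the values (5). By Rouché's theorem, its determinant has as many zeros as centers in each component of their union.

The inhomogeneous version of (18) is solved boundedly on each of the three intervals and matched through (20). Its inverse is therefore polynomially bounded outside the discs. The small exponential weight does not affect this, because its rate is below the outer decay rates and $T_+-T_-=O(|\ln h|)$.

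Finally we restore the $O(h^N)$ remainders. Outside the discs, a Neumann series shows that the full operator remains invertible. Inside them we use the Gohberg–Sigal theorem [15]. It states that if an analytic Fredholm family $\mathcal F$ is invertible on a contour, and an analytic perturbation $\mathcal G$ satisfies $\|\mathcal F^{-1}\mathcal G\|<1$ there, then $\mathcal F$ and $\mathcal F+\mathcal G$ have equally many characteristic values inside, counted with multiplicity. This proves (ii).

An exact eigenfunction satisfies the separated equations up to $O(h^N)$. Near $\Lambda_{+,0}$, $|\mathcal W_-|$ is bounded below by a constant times $|\Lambda_{+,0}-\Lambda_{-,0}|$. The second row of (20) then gives the amplitude ratio in (iii). The left mode is treated in the same way. ∎

## Appendix: Next order without HOEs

This correction is formal. It is used only for the comparison with Ref. [9] and is not part of the theorem.

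At the next order, $H$ gains the term $-hR$ and $G$ gains $h\delta$. The decay rate becomes $K(1+h\kappa_1)$, and the tail becomes $I=I_\pm-h\epsilon I_\pm^2/K^2$, where

$$
\kappa_1=\frac{1+\delta/R_s}{\epsilon}-\frac{3}{8nR_s}-\frac{\delta}{K^2}.
$$

Equation (6) also gains the terms $h\Phi''-3mhI_\pm^2\Phi$.

With $p_0=1-\Theta-i\epsilon$, the bilinear averages in the Morse ground state are

$$
\langle\partial_t^2\rangle=-\frac{2\Theta p_0}{3n},\qquad
\langle I_\pm^2\rangle=\frac{p_0(1-i\epsilon)}{9n^2},\qquad
\langle I_\pm^3\rangle=\frac{p_0+2\Theta}{3n}\langle I_\pm^2\rangle .
$$

First-order perturbation theory shifts $\Lambda$ by $h\Lambda^{(1)}$, where

$$
\Lambda^{(1)}=-\frac{2\Theta p_0}{3n}(1+i\kappa_1)+\Big[i\sqrt{3/2}\,(2n+m)-3m\Big]\frac{p_0(1-i\epsilon)}{9n^2}.
$$

At the parameters of Ref. [9], with $\delta$ taken from (7), $\operatorname{Re}\Lambda^{(1)}\approx1.62$. This gives $\delta_c\approx-0.49$.
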